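\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\Dg}{\mathring{\Delta}^{diag}_g}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On restricted Falconer distance sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitan, Greenleaf, Palsson and Psaromiligkos showed that, for analytic
Riemannian metrics $g$ on $(\R^d)^{k-1}$ close to the Euclidean one, the
distances
$$d_g\big((x,\dots,x),(y_1,\dots,y_{k-1})\big),
\qquad x,y_1,\dots,y_{k-1}\in E,\quad y_i\ne y_j,$$
fill an interval once $\dim(E)$ exceeds $\frac{2d+1}3$ (for $k=3$) or
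$\frac{(k-1)d}k$ (for $k\ge4$). We give a short proof which treats all $k$ and
all $g$ at once, and in which Fourier integral operators are replaced by one
integration by parts. It also gives more: $\dim(E)>\frac{d+1}2$ suffices, and
$g$ need only be smooth and lie in an explicit $C^0$ neighborhood of the
Euclidean metric.
\end{abstract}

\maketitle

\section{The Falconer distance problem and some of its variants}

Let $E\subset\R^d$, $d\ge2$, be compact, and write $\dim(E)$ for its Hausdorff
dimension. Falconer \cite{Falconer} proved that
$$\Delta(E)=\{\,|x-y|\,:\,x,y\in E\,\}$$
has positive Lebesgue measure when $\dim(E)>\frac{d+1}2$. A proof of the
conjectured threshold $\frac d2$ was recently announced in \cite{OpenAI}.

One can ask instead that $\Delta(E)$ contain an interval. Mattila and Sj\"olin
\cite{MS} obtained this under Falconer's hypothesis, and their theorem was
extended to other norms in \cite{IMT} and to general configurations in
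\cite{GIT1,GIT2}. One can also \emph{pin} the point $x$. For $d\ge3$, Peres and
Schlag \cite{PeresSchlag} found intervals in pinned distance sets when
$\dim(E)>\frac{d+2}2$; see \cite{PP} for a variable coefficient version.

\section{The restricted problem and the idea of the proof}

The \emph{restricted} distance problems of Gaitan, Greenleaf, Palsson and
Psaromiligkos \cite{GGPP} interpolate between the unpinned and the pinned ones.
In the model case, one endpoint is confined to the diagonal of a Cartesian
power of $E$. For $k\ge3$ and a Riemannian metric $g$ on $(\R^d)^{k-1}$ with
distance function $d_g$, put
\begin{multline*}
\Dg(E)=\big\{\,d_g\big((x,\dots,x),(y_1,\dots,y_{k-1})\big)\,:\\
x,y_1,\dots,y_{k-1}\in E,\ y_i\ne y_j\text{ for }i\ne j\,\big\}.
\end{multline*}
Denote the Euclidean metric by $g_0$. The most general result of \cite{GGPP},
Thm.~3.3 there, provides an $N$ and a $C^N$ neighborhood of $g_0$ such that,
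for every analytic $g$ in it and every compact $E$, the set $\Dg(E)$ has
nonempty interior if
\begin{equation}\label{old}
\dim(E)>\begin{cases}\frac{2d+1}3,&k=3,\\[2pt] \frac{(k-1)d}k,&k\ge4.\end{cases}
\end{equation}

Our proof rests on two simple moves.

\medskip
\noindent{\bf 1.} \emph{Remove all but two of the points.} We fix
$y_2,\dots,y_{k-1}$ very close to $x$, and let $x$ and $y_1$ vary. The squared
distance becomes a function $\phi(x,y_1)$, whose nondegeneracy can be read off
from its second order Taylor polynomial. After this step $k$ and $g$ play no
role.

\medskip
\noindent{\bf 2.} \emph{Add two real variables.} If $\mu$ has finite
$s$-energy, integration by parts shows that
$\iint e^{i\lambda\phi}\,d\mu\,d\mu=O(|\lambda|^{d/2-s})$ locally. This is
integrable in $\lambda$ only for $s>\frac d2+1$. We apply the same bound to the
phase $uv(\phi-t)$, with $u$ and $v$ ranging over an interval. Both $d$ and $s$
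go up by one, so the exponent drops by $\frac12$. Fourier inversion then shows
that the values of $\phi$ have a continuous density when $s>\frac{d+1}2$.

\section{The main results}

We state the Euclidean case first.

\begin{theorem}\label{main one}
Let $d\ge2$ and $k\ge3$. If $E\subset\R^d$ is a Borel set with
$\dim(E)>\frac{d+1}2$, then
$\Int\big(\mathring\Delta^{diag}_{g_0}(E)\big)\ne\varnothing$.
\end{theorem}

It is contained in the next statement, which is the one we prove. Let $G(x)$ be
the matrix of $g$, in the standard coordinates, at the point $(x,\dots,x)$, and
let $\|\cdot\|$ be the operator norm.

\begin{theorem}\label{main two}
Let $d\ge2$ and $k\ge3$, let $E\subset\R^d$ be a Borel set with
$\dim(E)>\frac{d+1}2$, and let $g$ be a $C^\infty$ Riemannian metric on
$(\R^d)^{k-1}$ such that
\begin{equation}\label{close}
\|G(x)-I\|<(k-1)^{-1/2}\qquad\text{for all }x\in E.
\end{equation}
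Then $\Int\big(\Dg(E)\big)\ne\varnothing$.
\end{theorem}

This implies Thms.~3.1, 3.2 and 3.3 of \cite{GGPP}. Indeed, for $d\ge2$,
$$\frac{2d+1}3>\frac{d+1}2,\qquad\text{and}\qquad
\frac{(k-1)d}k\ge\frac{3d}4\ge\frac{d+1}2\quad\text{if }k\ge4,$$
so our threshold is lower than \eqref{old}, except for $(d,k)=(2,4)$, where the
two agree. Moreover, the metrics with $\sup_x\|G(x)-I\|<(k-1)^{-1/2}$ form a
neighborhood of $g_0$, independent of $E$, in the uniform (hence also in the
Whitney) $C^0$ topology. Thus one may take $N=0$. If closeness to $g_0$ is
measured only on a fixed compact region, then Thm.~\ref{main two} applies to
every $E$ whose diagonal copy lies in that region.

\subsection{Relations with earlier work}

The proof in \cite{GGPP} keeps all $k$ points moving and uses the partition
method of \cite{GIT2}. It computes the corank of a canonical relation
separately for $k=3$, for even $k$ and for odd $k\ge5$, applies Sobolev
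estimates for Fourier integral operators, and passes from $g_0$ to $g$ through
the stability of those estimates. None of these steps is needed here.

The threshold in Thm.~\ref{main one} is not new. Borges, Iosevich and Ou
\cite{BIO} obtain a lower one by combining pinned distance theorems with
Steinhaus' theorem. That argument writes the squared distance as a sum over the
factors, which is not possible for a general $g$. For metrics that are not
products, we have not found the threshold $\frac{d+1}2$ or a condition like
\eqref{close} in the literature.

The tools we use have well-known sources. Prop.~\ref{osc} is H\"ormander's
$L^2$ argument for oscillatory integrals \cite{Hormander}, run with measures.
The determinant \eqref{PS} is the rotational curvature of Phong and Stein
\cite{PhongStein}, and the two extra variables are borrowed from the treatment
of Radon transforms in \cite[Ch.~XI]{Stein} and \cite[Ch.~8]{SS}. The
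\emph{statement} of Prop.~\ref{two point} is a local form of a theorem of
Greenleaf, Iosevich and Taylor \cite{GIT1}, proved there with Fourier integral
operators; its positive measure counterpart is in \cite{EIT}. Fixing $x$ and all
but one of the $y_i$ is suggested in \cite[\S2, Remark~4]{GGPP} for product
metrics, where it leads to a pinned problem. What we add is the reduction of
\S\ref{sec riemann}, which leaves $x$ free and needs no product structure, and a
direct proof of Prop.~\ref{two point}.

\subsection{Notation and standard facts}

Measures are finite, positive, Borel and compactly supported. We write
$\widehat m(\xi)=\int e^{-iX\cdot\xi}\,dm(X)$ and
$I_\alpha(m)=\iint|X-X'|^{-\alpha}\,dm(X)\,dm(X')$. Only the following textbook
facts are quoted.

\begin{itemize}
\item[(A)] If $E\subset\R^d$ is Borel and $0<s<\dim(E)$, there is a probability
measure $\mu$ with $\supp\mu\subset E$ and $I_s(\mu)<\infty$
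\cite[Thm.~2.8]{Mattila}.
\item[(B)] For a measure $m$ on $\R^n$ and $0<\alpha<n$, one has
$I_\alpha(m)=c_{n,\alpha}\int|\widehat m(\xi)|^2|\xi|^{\alpha-n}\,d\xi$
\cite[Thm.~3.10]{Mattila}.
\item[(C)] For $P,Q$ near a given point of a smooth Riemannian manifold,
$\exp_P^{-1}Q$ is a smooth function of $(P,Q)$ and
$d_g(P,Q)=|\exp_P^{-1}Q|_{g(P)}$ \cite[Ch.~3]{doCarmo}.
\end{itemize}

\section{An oscillatory integral against two measures}

\begin{prop}\label{osc}
Let $0<\alpha<n$. Let $\Psi_t(X,Y)$ be real-valued and smooth in $(t,X,Y)$ near
$(t_0,X_0,Y_0)\in\R\times\R^n\times\R^n$, and suppose that the matrix
$(\partial_{X_i}\partial_{Y_j}\Psi)$ is invertible at that point. Then there are
$\delta,C>0$ such that
$$\Big|\iint e^{i\lambda\Psi_t(X,Y)}\,dm_1(X)\,dm_2(Y)\Big|
\le C\,|\lambda|^{\frac n2-\alpha}\,I_\alpha(m_1)^{\frac12}I_\alpha(m_2)^{\frac12}$$
whenever $|\lambda|\ge1$, $|t-t_0|<\delta$, and $m_1,m_2$ are measures of finite
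$\alpha$-energy supported in $B(X_0,\delta)$ and $B(Y_0,\delta)$, respectively.
\end{prop}

\begin{proof}
By conjugation we may assume $\lambda\ge1$. Let $H$ be the given invertible
matrix and $c=\frac12\|H^{-1}\|^{-1}$. Choose $\delta$ so that $\Psi$ is smooth,
with mixed Hessian within $c$ of $H$, as long as $|t-t_0|$, $|X-X_0|$ and
$|Y-Y_0|$ are less than $3\delta$. Implicit constants below are independent of
$t,\lambda,Y,Y',m_1,m_2$.

For distinct $Y,Y'\in B(Y_0,\delta)$, consider
$$\theta(X)=\frac{\Psi_t(X,Y)-\Psi_t(X,Y')}{|Y-Y'|}
=\int_0^1\nabla_Y\Psi_t\big(X,Y'+\tau(Y-Y')\big)\cdot\frac{Y-Y'}{|Y-Y'|}\,d\tau .$$
The integral formula shows that, on $B(X_0,2\delta)$, each derivative of
$\theta$ is uniformly bounded and $|\nabla\theta|\ge c$. Put
$\rho=\lambda|Y-Y'|$, and integrate by parts $n$ times using
$e^{i\rho\theta}=(i\rho|\nabla\theta|^2)^{-1}\nabla\theta\cdot\nabla e^{i\rho\theta}$.
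Together with the trivial bound, this gives
\begin{equation}\label{ibp}
\Big|\int e^{i\lambda(\Psi_t(X,Y)-\Psi_t(X,Y'))}\,w(X)\,dX\Big|
\lesssim\|w\|_{C^n}\min(1,\rho^{-n})\le\|w\|_{C^n}\,\rho^{-\alpha}
\end{equation}
for every $w\in C_c^\infty(B(X_0,2\delta))$.

Fix $\chi\in C_c^\infty(B(X_0,2\delta))$ equal to $1$ on $B(X_0,\delta)$, and let
$$F(X)=\chi(X)\int e^{i\lambda\Psi_t(X,Y)}\,dm_2(Y).$$
For $|\gamma|\le n$, the product rule gives
$\lambda^{-|\gamma|}\partial^\gamma F(X)=\int e^{i\lambda\Psi_t(X,Y)}w_\gamma(X,Y)\,dm_2(Y)$.
Here $w_\gamma(\cdot,Y)$ is supported in $\supp\chi$, and it is uniformly bounded
in $C^n$ because only nonpositive powers of $\lambda$ occur in it. Expanding the
square and applying \eqref{ibp} with
$w=w_\gamma(\cdot,Y)\overline{w_\gamma(\cdot,Y')}$, we get
$$\big\|\lambda^{-|\gamma|}\partial^\gamma F\big\|_2^2
\lesssim\iint\big(\lambda|Y-Y'|\big)^{-\alpha}\,dm_2(Y)\,dm_2(Y')
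=\lambda^{-\alpha}I_\alpha(m_2).$$
Since $(|\xi|/\lambda)^{n-\alpha}\le1+(|\xi|/\lambda)^{2n}$, Plancherel's theorem
yields
$$\int|\widehat F(\xi)|^2|\xi|^{n-\alpha}\,d\xi
\lesssim\lambda^{n-\alpha}\sum_{|\gamma|\le n}
\big\|\lambda^{-|\gamma|}\partial^\gamma F\big\|_2^2
\lesssim\lambda^{n-2\alpha}I_\alpha(m_2).$$
The integral to be estimated equals
$\int F\,dm_1=(2\pi)^{-n}\int\widehat F\,\overline{\widehat{m_1}}\,d\xi$, so
Cauchy--Schwarz and (B) finish the proof.
\end{proof}

\section{Two-point configurations by adding two variables}

For a smooth real function $\phi(x,y)$ of $x,y\in\R^d$, regard gradients as
column vectors, write $\phi_{xy}=(\partial_{x_i}\partial_{y_j}\phi)$, and set
\begin{equation}\label{PS}
M\phi=\det\begin{pmatrix}0&(\nabla_y\phi)^T\\ \nabla_x\phi&\phi_{xy}\end{pmatrix}.
\end{equation}

\begin{prop}\label{two point}
Let $\frac{d+1}2<s<d$, let $\mu$ be a measure on $\R^d$ with $I_s(\mu)<\infty$,
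and let $a,b\in K=\supp\mu$. Suppose that $\phi$ is smooth near $(a,b)$ and that
$M\phi(a,b)\ne0$. Then, for all sufficiently small $r>0$, the set
\begin{equation}\label{values}
\{\,\phi(x,y)\,:\,x,y\in K,\ |x-a|\le r,\ |y-b|\le r\,\}
\end{equation}
contains an open interval.
\end{prop}

\begin{proof}
For $X=(u,x)$ and $Y=(v,y)$ in $\R\times\R^d$, let
$$\Psi_t(X,Y)=uv\,\big(\phi(x,y)-t\big).$$
Its mixed Hessian is
$$\begin{pmatrix}\phi-t&u(\nabla_y\phi)^T\\ v\nabla_x\phi&uv\,\phi_{xy}\end{pmatrix},$$
whose determinant at $t_0=\phi(a,b)$, $X_0=(1,a)$, $Y_0=(1,b)$ is $M\phi(a,b)$.
So Prop.~\ref{osc} applies with $n=d+1$ and $\alpha=s+1$. Let $\delta$ be the
number it provides, let $T=(t_0-\delta,t_0+\delta)$, and let $0<r\le\delta/2$.

Denote by $\mu_1,\mu_2$ the restrictions of $\mu$ to the closed balls of radius
$r$ about $a$ and $b$, and by $\nu$ the image of $\mu_1\times\mu_2$ under $\phi$.
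Then $\supp\nu$ lies in the compact set \eqref{values}, and $\nu(T)>0$ because
$a,b\in\supp\mu$. It therefore suffices to show that $\nu$ has a continuous
density on $T$: this density will be positive on some open interval, which must
lie in $\supp\nu$.

Let $m_j$ be the product of Lebesgue measure on $L=[1,1+r]$ with $\mu_j$. Since
$$\int_\R\big(\tau^2+|x-x'|^2\big)^{-\frac{s+1}2}\,d\tau=c_s|x-x'|^{-s},$$
we have $I_{s+1}(m_j)\le c_s\,r\,I_s(\mu)<\infty$. Now consider the bounded
continuous function
$$J(\lambda,t)=\iint e^{i\lambda\Psi_t}\,dm_1\,dm_2
=\int_L\int_L\int e^{i\lambda uv(\sigma-t)}\,d\nu(\sigma)\,du\,dv.$$
With $\varepsilon=s-\frac{d+1}2>0$ we have $\frac n2-\alpha=-1-\varepsilon$, so
Prop.~\ref{osc} gives
$$|J(\lambda,t)|\lesssim(1+|\lambda|)^{-1-\varepsilon},
\qquad\lambda\in\R,\ t\in T.$$
By dominated convergence, $h(t)=\int_\R J(\lambda,t)\,d\lambda$ is continuous on
$T$. For $f\in C_c^\infty(T)$, we integrate first in $t$ and then in $\lambda$:
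\begin{align*}
\int f(t)h(t)\,dt
&=\int_\R\int_L\int_L\int\widehat f(\lambda uv)\,e^{i\lambda uv\sigma}\,
d\nu(\sigma)\,du\,dv\,d\lambda\\
&=2\pi\int_L\int_L\frac{du\,dv}{uv}\int f(\sigma)\,d\nu(\sigma).
\end{align*}
The second equality is Fourier inversion after the substitution $\xi=\lambda uv$;
Fubini's theorem applies because $\widehat f$ decays rapidly and $uv\ge1$. Hence
a constant multiple of $h$ is the density of $\nu$ on $T$.
\end{proof}

\section{Fixing points: proof of Thm.~\ref{main two}}\label{sec riemann}

Write $l=k-1$. Choose $s$ with $\frac{d+1}2<s<\dim(E)$ and a measure $\mu$ as in
(A). Having finite energy, $\mu$ has no atoms, so $K=\supp\mu\subset E$ has no
isolated points. Fix any $a\in K$, and put $\ba=(a,\dots,a)\in(\R^d)^l$.

Split $G=G(a)$ into $d\times d$ blocks $G_{ij}$, and let
$$A=G_{11}+G_{21}+\dots+G_{l1}.$$
For $p,q\in\R^d$ we have $p^T(A-I)q=(p,\dots,p)^T(G-I)(q,0,\dots,0)$. By
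\eqref{close}, $\|A-I\|\le\sqrt l\,\|G-I\|<1$, so $A$ is invertible.

By (C), and since $\exp_P^{-1}Q=Q-P+O(|Q-P|^2)$, the function $d_g(P,Q)^2$ is
smooth near $(\ba,\ba)$ and satisfies
$$d_g(P,Q)^2=(Q-P)^TG\,(Q-P)+O\big(|P-\ba|^3+|Q-\ba|^3\big).$$
For $z=(z_2,\dots,z_l)$, define
$$\phi^z(x,y)=\tfrac12\,d_g\big((x,\dots,x),(y,z_2,\dots,z_l)\big)^2.$$
This is smooth in $(x,y,z)$ when all the points are near $a$.

Look first at $\phi=\phi^{(a,\dots,a)}$. With $S=\sum_{i,j}G_{ij}$, its Taylor
expansion at $(a,a)$ is
$$\phi(a+p,a+q)=\tfrac12\,p^TSp-p^TAq+\tfrac12\,q^TG_{11}q+O\big(|p|^3+|q|^3\big).$$
At the point $(a,a+q)$ we therefore have
$$\nabla_x\phi=-Aq+O(|q|^2),\quad
\nabla_y\phi=G_{11}q+O(|q|^2),\quad
\phi_{xy}=-A+O(|q|).$$
For small $q$, the matrix $\phi_{xy}$ is invertible and
$\phi_{xy}^{-1}\nabla_x\phi=q+O(|q|^2)$. The formula for a block determinant
gives
\begin{align*}
M\phi(a,a+q)&=-\det(\phi_{xy})\,(\nabla_y\phi)^T\phi_{xy}^{-1}\nabla_x\phi\\
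&=-\det(\phi_{xy})\,\big(q^TG_{11}q+O(|q|^3)\big).
\end{align*}
Since $G_{11}$ is positive definite, this is nonzero for all small $q\ne0$.

As $a$ is not isolated in $K$, we can thus fix $b\in K\setminus\{a\}$ near $a$
with $M\phi(a,b)\ne0$. For the same reason we can then pick distinct points
$z_2,\dots,z_l\in K\setminus\{a,b\}$ so close to $a$ that, by continuity,
$M\phi^z(a,b)\ne0$. Apply Prop.~\ref{two point} to $\phi^z$, with $r$ so small
that the closed ball of radius $r$ about $b$ contains none of the $z_j$. We find
an open interval, each of whose points has the form $\phi^z(x,y)$ with $x\in E$
and with $y,z_2,\dots,z_l$ distinct points of $E$. The image of this interval
under $t\mapsto\sqrt{2t}$ is an open interval contained in $\Dg(E)$. \qed

\begin{remark}
Condition \eqref{close} served only to make $A$ invertible. So
Thm.~\ref{main two} holds for every smooth $g$ such that
$G_{11}(x)+\dots+G_{l1}(x)$ is invertible for all $x\in E$. This includes all
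products of smooth metrics on $\R^d$ and all their conformal multiples, however
far they are from $g_0$.
\end{remark}

\end{document}
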